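\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ball}[3]{B_{#1}(#2,#3)}
\newcommand{\gFun}{$g\colon\RR_{\ge0}\to\RR_{\ge0}$}
\newenvironment{myenumerate}{\begin{enumerate}[label=\upshape(\textit{\roman*})]}{\end{enumerate}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{main}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{(Random) Trees of Every Uniform Volume Growth}
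\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every super-additive and eventually log-concave function $g$ we construct a tree $T$, and a unimodular random rooted tree, with
$$C_1\cdot g(r/2)\le|\ball Tvr|\le C_2\cdot g(r),\quad\text{for all $v\in V(T)$ and $r\ge r_0$}.$$
This improves the bounds $g(r/4)$ and $g(4r)$ of Kontogeorgiou and Winter. The factor $2$ is optimal unless $g$ is doubling or exponential, in particular for all intermediate growth.

The range of functions is optimal too: up to rescaling, the uniform growth of any infinite connected graph is super-additive and log-concave. Hence graphs, trees and unimodular trees have the same uniform growth functions.

We also determine the growth functions for which the unimodular tree can be deterministic up to the choice of its root. This answers a question of Kontogeorgiou and Winter.
\end{abstract}

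\maketitle

\section{Introduction}

For a vertex $v$ of a graph $G$, let $\ball Gvr$ be the \emph{ball} of all vertices at distance at most $r$ from $v$. Its cardinality, as a function of $r$, is the \emph{volume growth} of $G$ at $v$. A basic problem is to decide which functions occur in a given class of graphs. For vertex-transitive graphs this is hard. Polynomial growth forces an integer exponent \cite{trofimov}, and \emph{intermediate} (super-polynomial and sub-exponential) growth was first exhibited by Grigorchuk \cite{grigorchuk}.

A weaker form of homogeneity asks only that balls of equal radius have similar size. As in \cite{babai,KW}, we say that $G$ has \emph{uniform growth $g$} if there are positive constants with
\begin{equation}\label{eq:uniform}
C_1\cdot g(c_1r)\le|\ball Gvr|\le C_2\cdot g(c_2r)\quad\text{for all $v\in V(G)$ and $r\ge r_0$}.
\end{equation}
Benjamini and Schramm \cite{BS} found trees of uniform polynomial growth with non-integer exponents. Kontogeorgiou and Winter \cite{KW} constructed trees and unimodular random trees of uniform growth $g$ for every $g$ that is super-additive and eventually log-concave. Their constants are $c_1=1/4$ and $c_2=4$.

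Their theorem raises two questions: how closely can the balls of a tree follow $g$, and do other functions occur? The first matters for intermediate growth, where the constants end up in the exponent. For $g(r)=e^{\sqrt r}$, the bounds of \cite{KW} are $e^{\sqrt r/2}$ and $e^{2\sqrt r}$. In this article we answer both questions.

The case $c_1=c_2$, called \emph{pinched} growth, has been studied for exponential growth by Benjamini and Schramm \cite{BSpinched} and for polynomial growth by Ebrahimnejad and Lee \cite{EL}. Our lower bound on $c_2/c_1$ uses an inclusion of balls from \cite{BSpinched}. A related factor of $2$ appears in the work of Ab\'ert, Fr\k{a}czyk and Hayes \cite{AFH}, who show that a one-ended unimodular tree of maximum degree $d$ has upper exponential growth rate at most $\sqrt{d-1}$. For unimodular trees whose growth is far from uniform, see Tim\'ar \cite{timar}.

\subsection{Main results}

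We call \gFun\ \emph{admissible} if it satisfies the hypotheses of \cite{KW}: it is super-additive, that is, $g(r+s)\ge g(r)+g(s)$, and it is positive and log-concave for large arguments. We first prove

\begin{main}\label{thm:sharp}
If $g$ is admissible, then there are an infinite tree $T$ and constants $C_1,C_2,r_0>0$ with
\begin{equation}\label{eq:sharp}
C_1\cdot g(r/2)\le|\ball Tvr|\le C_2\cdot g(r)\quad\text{for all $v\in V(T)$ and $r\ge r_0$}.
\end{equation}
Moreover, there is a unimodular random rooted tree that satisfies \eqref{eq:sharp} almost surely.
\end{main}

Let $\kappa(g)$ be the infimum of all $\kappa\ge1$ for which some infinite tree satisfies \eqref{eq:uniform} with $c_1=1/\kappa$ and $c_2=1$. After rescaling $g$, the bounds of \cite{KW} read $\kappa(g)\le16$. Call $g$ \emph{doubling} if $g(2r)=O(g(r))$, and \emph{exponential} if $\log g(r)=\Omega(r)$.

\begin{main}\label{thm:kappa}
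Let $g$ be admissible. If $g$ is doubling or exponential, then $\kappa(g)=1$. In all other cases $\kappa(g)=2$.
\end{main}

Call $f$ and $g$ \emph{equivalent} if $C_1g(c_1r)\le f(r)\le C_2g(c_2r)$ for some positive constants and all large $r$. Equivalent functions define the same uniform growth. Up to this equivalence, Theorem~\ref{thm:sharp} covers every function that can occur in any graph.

\begin{main}\label{thm:all}
For any function \gFun\ the following are equivalent:
\begin{myenumerate}
\item some infinite connected graph has uniform growth $g$.
\item some infinite tree has uniform growth $g$.
\item some infinite unimodular random rooted tree has uniform growth $g$.
\item $g$ is equivalent to an admissible function.
\end{myenumerate}
\end{main}

For instance, the growth function of every infinite finitely generated group is equivalent to a log-concave function, and is the uniform growth of a unimodular tree.

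Finally, call a random rooted tree \emph{deterministic up to the root} if it is almost surely isomorphic, as an unrooted tree, to one fixed tree. The unimodular trees of \cite{KW} can have this property above the growth $r^{\log\log r}$, but lose it below. Kontogeorgiou and Winter ask whether a super-linear example of growth $O(r^{\log\log r})$ exists \cite[Question 5.5]{KW}. We give an exact criterion.

\begin{main}\label{thm:det}
Let $g$ be admissible. A unimodular random rooted tree of uniform growth $g$ that is deterministic up to the root exists if and only if $g(r)=O(r)$ or
\begin{equation}\label{eq:sum}
\sum_{n}\frac{g(2^n)}{g(2^{n+c})}<\infty\quad\text{for some $c\in\NN$},
\end{equation}
where the sum runs over all large $n$.
\end{main}

The answer to their question is therefore yes: $r^{\alpha\log\log r}$ occurs for every $\alpha>0$. Apart from linear growth, nothing of order $r^{o(\log\log r)}$ does (Corollary~\ref{cor:threshold}).

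\subsection{General notes on notation}

We write $|G|$ for the number of vertices of $G$. For an infinite graph, $V^-(r)$ and $V^+(r)$ are the infimum and supremum of $|\ball Gvr|$ over all $v$. The \emph{depth} of a vertex in a rooted tree is the number of vertices on its path to the root, so the root has depth $1$. The \emph{height} is the largest depth. Constants hidden in $\lesssim$, $\gtrsim$, $\asymp$ and $O(1)$ do not depend on vertices, radii or indices.

An admissible $g$ is non-decreasing. We call it \emph{normalized} if $g(1)=1$ and it is continuous and log-concave on $[1,\infty)$. In that case we read $g(r)$ as $0$ for $r<1$. For any admissible $g$ and large $R\in\NN$, the function $g(Rr)/g(R)$ is normalized. Log-concavity is used in the following form: the slope of $\log g$ over an interval does not increase when an endpoint moves to the right.

A random rooted graph $(G,o)$ is \emph{unimodular} if it satisfies the \emph{mass transport principle} $\EE\sum_xf(G,o,x)=\EE\sum_xf(G,x,o)$ for all non-negative Borel functions $f$ of doubly rooted graphs. We use three standard facts \cite{AL,BS}. A sequence of finite connected graphs of bounded degree, rooted uniformly at random, has a subsequence converging in the Benjamini--Schramm sense. Such limits are unimodular. An invariant set of vertices that almost surely avoids the root of a unimodular graph is almost surely empty.

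\subsection{Overview}

Section~\ref{sec:construction} defines a sequence of finite trees $T_n$. In Section~\ref{sec:growth} we estimate all their balls and pass to the limit, which proves Theorem~\ref{thm:sharp}. Section~\ref{sec:optimal} contains the proofs of Theorems~\ref{thm:kappa} and \ref{thm:all}, and Section~\ref{sec:unimodular} that of Theorem~\ref{thm:det}.

\section{The construction}\label{sec:construction}

Fix a normalized function $g$ and set $\Gamma:=\max\{16,g(2)\}$.

From \cite{KW} we take the idea of attaching many copies of a tree to one central tree. There the copies are attached to outermost vertices, so the height doubles in each step and the volume is controlled only at dyadic radii. Here the height grows in steps over which $g$ changes by a bounded factor. The steps are grouped into \emph{stages}, and the central tree is renewed only when a stage ends. This happens when the slope of $\log g$ has roughly halved. We define the heights first.

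\begin{construction}\label{constr:heights}
Set $n_0:=0$ and $h_0:=1$. Suppose that $h_0<\dots<h_{n_k}$ are known, and put $H_k:=h_{n_k}$. Stage $k$ is defined as follows.
\begin{myenumerate}
\item Let $q_k$ be the smallest $q\in\{h_0,\dots,h_{n_k}\}$ with $g(H_k+q)\ge4g(H_k)$. If there is none, let $q_k:=H_k$. Put
$$g_k(i):=\frac{g(H_k+iq_k)}{g(H_k)},\qquad\beta_k(i):=\frac{g_k(i)}{g_k(i-1)},\qquad\theta_k:=\frac{\log\beta_k(1)}{q_k}.$$
\item Let $m_k\in\NN\cup\{\infty\}$ be the supremum of all $m$ such that
\begin{equation}\label{eq:stop}
\log\beta_k(i)\ge\Big(\frac12+\frac1{4\sqrt i}\Big)\theta_kq_k\quad\text{for $1\le i\le m$}.
\end{equation}
Note that $m_k\ge1$. Put $\mu_k:=\big(\frac12+\frac1{4\sqrt{m_k+1}}\big)\theta_k$.
\item Set $h_{n_k+i}:=H_k+iq_k$ for $1\le i\le m_k$, and $n_{k+1}:=n_k+m_k$.
\end{myenumerate}
If $m_k=\infty$, then stage $k$ is the last one, and $H_{k+1}:=\infty$.
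\end{construction}

The term $1/2$ in \eqref{eq:stop} serves the lower bound in Theorem~\ref{thm:sharp}. The term $1/(4\sqrt i)$ serves the upper bound, through part (\textit{iv}) of the next lemma.

\begin{lemma}\label{lem:heights}
The following hold for all $n$ and all stages involved.
\begin{myenumerate}
\item $2\le\beta_k(1)\le\Gamma$, and $\sqrt{\beta_k(1)}\le\beta_k(i)\le\beta_k(i-1)$ for $2\le i\le m_k$. Moreover $h_{n+1}\le2h_n$ and $g(h_{n+1})\le\Gamma g(h_n)$.
\item $q_{k+1}\ge q_k$ and $\theta_{k+1}\le\mu_k\le\frac34\theta_k$.
\item Every interval of length $q_k$ contains $q_j$ for only $O(1)$ indices $j\ge k$.
\item $\sum_{y=0}^{m_k}e^{\mu_kq_ky}/g_k(y)=O(1)$.
\item If $H_k\le r<H_{k+1}$ and $s\in\NN$, then $g(r-sq_k)\le2^{-s/2}g(r)$.
\end{myenumerate}
\end{lemma}

\begin{proof}
(\textit i) Since $q_k\le H_k$, we have $h_{n+1}\le2h_n$. The bound $\beta_k(1)\ge2$ follows from the choice of $q_k$ or, if $q_k=H_k$, from super-additivity. If $q_k=1$, then $\beta_k(1)\le g(2)$. Otherwise the height $q$ preceding $q_k$ satisfies $q\ge q_k/2$ and $g(H_k+q)<4g(H_k)$, so $\beta_k(1)\le16$ by log-concavity. The remaining claims follow from \eqref{eq:stop} and log-concavity.

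(\textit{ii}) A height $q$ with $g(H_k+q)<4g(H_k)$ also satisfies $g(H_{k+1}+q)<4g(H_{k+1})$. Hence $q_{k+1}\ge q_k$. So $\theta_{k+1}$ is at most the slope of $\log g$ on $[H_{k+1},H_{k+1}+q_k]$. This slope is less than $\mu_k$, because \eqref{eq:stop} fails for $i=m_k+1$.

(\textit{iii}) We have $\log2\le\theta_jq_j\le\log\Gamma$. By (\textit{ii}) there is thus a constant $c$ with $q_{j+c}\ge3q_j$ for all $j$, and then $q_{j+c}-q_j>q_k$ for $j\ge k$.

(\textit{iv}) For $y\le m_k$, summing \eqref{eq:stop} gives
$$\log g_k(y)-\mu_kq_ky\ge\frac{\theta_kq_k}4\sum_{i=1}^y\Big(\frac1{\sqrt i}-\frac1{\sqrt{m_k+1}}\Big)\ge\frac{\log2}4\,(\sqrt y-2).$$

(\textit v) Choose $1\le i\le m_k$ with $r\le H_k+iq_k$. Then $g(t)/g(t-q_k)\ge\beta_k(i)\ge\sqrt2$ whenever $1+q_k\le t\le r$.
\end{proof}

\begin{construction}\label{constr:trees}
We define rooted trees $T_n$ of height $h_n$ and abbreviate $U_k:=T_{n_k}$. The tree $U_k$ carries marked vertices $x_0,\dots,x_{n_k}$, where $x_n$ has depth $h_n$. Its \emph{tip} is $x_{n_k}$, and its \emph{port} is the marked vertex of depth $q_k$.
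\begin{myenumerate}
\item $T_0$ is the single vertex $x_0$.
\item For $n_k\le n<n_{k+1}$, let $\delta_{n+1}$ be the largest integer with
$$|U_k|+\delta_{n+1}|T_n|\le g(h_{n+1}).$$
The tree $T_{n+1}$ consists of one copy of $U_k$, the \emph{top copy}, and $\delta_{n+1}$ copies of $T_n$, whose roots are joined to the port of the top copy. These new edges have \emph{stage} $k$. The root of $T_{n+1}$ is the root of the top copy.
\item If $m_k<\infty$, identify $U_k$ with the top copy in $U_{k+1}$, so that $U_{k+1}$ inherits its marks. For $1\le i\le m_k$, choose in $U_{k+1}$ a copy of $U_k$ whose root has depth $1+iq_k$, and mark its tip as $x_{n_k+i}$.
\end{myenumerate}
\end{construction}

The next lemma shows in particular that $\delta_n\ge1$, so that $T_n$ does have height $h_n$ and the copies in (\textit{iii}) exist.

\begin{lemma}\label{lem:size}
We have $\frac12g(h_n)<|T_n|\le g(h_n)$ and $1\le\delta_{n+1}\le2\Gamma$ for all $n\ge0$.
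\end{lemma}

\begin{proof}
The first claim is clear for $n=0$. Suppose that it holds up to $n$, where $n_k\le n<n_{k+1}$. If $q_k=H_k$, then $g(h_{n+1})\ge g(h_n)+g(H_k)$ by super-additivity. Otherwise $\beta_k(1)\ge4$, and $g(h_{n+1})\ge2g(h_n)$ by Lemma~\ref{lem:heights}\,(\textit i). In both cases $g(h_{n+1})\ge|T_n|+|U_k|$, so $\delta_{n+1}\ge1$. By maximality, $g(h_{n+1})<|T_{n+1}|+|T_n|<2|T_{n+1}|$. Finally $\delta_{n+1}\le g(h_{n+1})/|T_n|\le2\Gamma$.
\end{proof}

\begin{example}
For $g(r)=r$, each stage has one step, $q_k=H_k=2^k$, and $T_n$ is a path on $2^n$ vertices. For $g(r)=4^{r-1}$, stage $0$ never ends, and $T_n$ is a spherically symmetric tree of height $n+1$.
\end{example}

\begin{notation}
For $n\ge n_k$, the tree $T_n$ splits canonically into copies of $U_k$. Only these are meant when we speak of copies, and $\tau_k(v)$ is the one containing $v$.

Contracting the copies of $U_k$ in $T_{n_k+m}$, where $m\le m_k$, gives a rooted tree $N_k(m)$, the \emph{pattern}. Its vertices are called \emph{nodes}. A node at distance $d$ from the root has \emph{generation} $d$ and \emph{level} $m-d$. The leaves are the nodes of level $0$, and a node of level $y$ is the root of a subtree $N_k(y)$. The roots of adjacent copies of $U_k$ are at distance exactly $q_k$.
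\end{notation}

By Lemma~\ref{lem:size} we have $|N_k(y)|\asymp g_k(y)$. For $i\ge 1$, the numbers $|N_k(i)|$ are thus at least $2$ and grow geometrically. Also $\delta_{n_k+i}=(|N_k(i)|-1)/|N_k(i-1)|$. So the number of nodes exactly $d$ generations below a node of level $y$ is
\begin{equation}\label{eq:generation}
\frac{|N_k(y)|}{|N_k(y-d)|}\prod_{i=y-d+1}^y\Big(1-\frac1{|N_k(i)|}\Big)\asymp\frac{g_k(y)}{g_k(y-d)}.
\end{equation}

The ports were chosen so that edges of different stages do not accumulate in one place. An \emph{exit} of a copy $\tau$ is an edge from a vertex of $\tau$ to a child outside $\tau$.

\begin{lemma}\label{lem:exits}
Let $\tau$ be a copy of $U_k$ in $T_n$, and measure depths within $\tau$.
\begin{myenumerate}
\item Every exit of $\tau$ has some stage $j\ge k$ and starts at depth at least $q_k$. It starts at the tip of $\tau$, unless $\tau$ contains the root of the copy of $U_j$ around it.
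\item For every interval of length $q_k$, only $O(1)$ exits start at a depth in this interval.
\end{myenumerate}
\end{lemma}

\begin{proof}
We first note a consequence of Construction~\ref{constr:trees}\,(\textit{iii}), by induction on $s$: for each $t<s$, the tip of $U_s$ is the tip of a copy of $U_t$ that is a leaf of its pattern.

Edges of stage less than $k$ lie inside copies of $U_k$. So an exit has a stage $j\ge k$, and it starts at the port $x$ of $\tau_j(x)\supseteq\tau$. Each $j$ contributes at most $2\Gamma$ exits.

Suppose that $q_j\le H_k$. Then the port of $U_j$ lies in the subtree $U_k\subseteq U_j$ at the root. Thus $\tau$ and $\tau_j(x)$ have the same root, and $x$ has depth $q_j\ge q_k$. By Lemma~\ref{lem:heights}\,(\textit{iii}) these exits satisfy (\textit{ii}).

Suppose that $q_j>H_k$. Then the port of $U_j$ is the tip of a copy of $U_s$ in $U_{s+1}\subseteq U_j$, for some $k\le s<j$. Hence $x$ is the tip of $\tau$, and has depth $H_k\ge q_k$. This completes (\textit i).

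It remains to show that there are only $O(1)$ exits of the second kind. Let $j$ be the largest stage among them, let $s$ be as above, and let $t$ be the stage of any of them. We cannot have $t<s$, as then $\tau_t(x)$ would be a leaf of its pattern. If $t>s$, then $\tau_t(x)$ and $\tau_j(x)$ have the same root and the same port, so $q_t=q_j$. By Lemma~\ref{lem:heights}\,(\textit{iii}) this leaves $O(1)$ values of $t$.
\end{proof}

\section{Uniform volume growth}\label{sec:growth}

The goal of this section is the following estimate, from which Theorem~\ref{thm:sharp} is obtained by taking a limit.

\begin{theorem}\label{thm:finite}
Let $g$ be normalized. For all $n\ge0$ and $v\in V(T_n)$,
\begin{myenumerate}
\item $|\ball{T_n}vr|\gtrsim g(r/2)$ if $2\le r\le2h_n$.
\item $|\ball{T_n}vr|\lesssim g(r)$ if $r\ge1$.
\end{myenumerate}
\end{theorem}

We write $\bar m_k:=\min\{m_k,n-n_k\}$ for the number of steps of stage $k$ that are used in $T_n$.

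\begin{proof}[Proof of Theorem~\ref{thm:finite}\,(i)]
By Lemma~\ref{lem:heights}\,(\textit i) it suffices to show $|\ball{T_n}v{2h_l}|\gtrsim g(h_l)$ for $1\le l\le n$. Write $h_l=H_k+xq_k$ with $1\le x\le\bar m_k$. The copy $\tau_k(v)$ is a node $z$ of a pattern $N_k(\bar m_k)$. Let $y$ be its level.

We claim that $\gtrsim g_k(x)$ nodes lie within distance $2x$ of $z$. If $y\le2x$, these nodes include the whole subtree below the node of level $\max\{x,y\}$ on the path from $z$ to the root. This subtree has at least $|N_k(x)|\asymp g_k(x)$ nodes. If $y>2x$, then by \eqref{eq:generation} and Lemma~\ref{lem:heights}\,(\textit i) the number of nodes $2x$ generations below $z$ is
$$\asymp\beta_k(y)\cdots\beta_k(y-2x+1)\ge\beta_k(1)^x\ge g_k(x).$$

Each vertex in one of the corresponding copies has distance at most $2H_k+2xq_k=2h_l$ from $v$. There are $\gtrsim g_k(x)|U_k|\asymp g(h_l)$ such vertices.
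\end{proof}

For the upper bound we begin with balls around the root.

\begin{lemma}\label{lem:root}
For $r\ge1$, the tree $T_n$ has $\lesssim g(r)$ vertices of depth at most $r$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:heights}\,(\textit i) and \ref{lem:size} we may assume $r=H_k+xq_k$ with $1\le x\le\bar m_k$. The vertices of $T_n$ correspond to tuples $(z_0,z_1,\dots)$ of nodes $z_j\in N_j(\bar m_j)$, one for each stage used. If $z_j$ has generation $d_j$, the vertex has depth $1+\sum_jq_jd_j$. Let $\nu_j(d)$ be the number of nodes of generation $d$ in $N_j(\bar m_j)$. Then $\nu_j(0)=1$, and by \eqref{eq:generation} and log-concavity,
\begin{equation}\label{eq:nu}
\nu_j(d)\asymp\frac{g_j(\bar m_j)}{g_j(\bar m_j-d)}\le g_j(d)\le e^{\theta_jq_jd}.
\end{equation}
We treat the stages before $k$, the stages after $k$, and stage $k$ in turn.

\emph{Earlier stages.} A tuple $(z_j)_{j<k}$ is a vertex $u\in U_k$. Let $Y(u)$ be $H_k$ minus the depth of $u$. We claim that
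\begin{equation}\label{eq:early}
\sum_{u\in U_k}e^{\theta_kY(u)}\lesssim|U_k|.
\end{equation}
We have $Y(u)=\sum_{j<k}q_jy_j$, where $y_j$ is the level of $z_j$. If $u$ is uniformly random, the $y_j$ are independent, and $\PP(y_j=y)\asymp1/g_j(y)$ by \eqref{eq:nu}. So Lemma~\ref{lem:heights}\,(\textit{iv}) gives $\EE\,e^{\mu_jq_jy_j}\le C$ for a constant $C\ge1$. Since $\theta_k/\mu_j\le(3/4)^{k-j-1}\le 1$, Jensen's inequality yields
$$\EE\,e^{\theta_kY(u)}\le\prod_{j<k}C^{\theta_k/\mu_j}\le C^4.$$

\emph{Later stages.} For $s\ge0$, let $E(s)$ be the number of tuples $(z_j)_{j>k}$ with $\sum_{j>k}q_jd_j\le s$. We claim that
\begin{equation}\label{eq:late}
E(s)\lesssim e^{\mu_ks}.
\end{equation}
If no later stage is used, then $E(s)=1$. Otherwise, \eqref{eq:nu} and $\theta_{k+1}\le\mu_k$ show that $\lesssim e^{\mu_kt}$ nodes $z_{k+1}$ satisfy $q_{k+1}d_{k+1}\le t$. Hence
$$E(s)\lesssim e^{\mu_ks}\prod_{j\ge k+2}\sum_{d\ge0}\nu_j(d)e^{-\mu_kq_jd}.$$
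For $j\ge k+2$ we have $(\mu_k-\theta_j)q_j\ge\varepsilon_j:=((4/3)^{j-k-1}-1)\log2$. By \eqref{eq:nu} the $j$-th factor is therefore $1+O(e^{-\varepsilon_j})$, and the product is bounded.

\emph{Stage $k$.} Fix $u\in U_k$, and write $Y=Y(u)$, $q=q_k$, $\theta=\theta_k$ and $\mu=\mu_k$. By \eqref{eq:late}, the number of vertices of depth at most $r$ whose tuple starts with $u$ is
\begin{equation}\label{eq:middle}
\lesssim\sum_d\nu_k(d)\,e^{\mu(Y+(x-d)q)},
\end{equation}
where $0\le d\le\min\{\bar m_k,\,x+Y/q\}$.

For $d\le x$, log-concavity and \eqref{eq:nu} give $\nu_k(d)\lesssim g_k(x)/g_k(x-d)$. By Lemma~\ref{lem:heights}\,(\textit{iv}) these terms sum to $\lesssim g_k(x)e^{\mu Y}$. For $d>x$ we use $\nu_k(d)\lesssim g_k(d)\le g_k(x)e^{\theta q(d-x)}$. As $e^{(\theta-\mu)q}\ge2^{1/4}$, these terms sum to
$$\lesssim g_k(x)e^{\mu Y}\sum_{1\le i\le Y/q}e^{(\theta-\mu)qi}\lesssim g_k(x)e^{\theta Y}.$$
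So \eqref{eq:middle} is $\lesssim g_k(x)e^{\theta Y}$. Summing over $u$ with \eqref{eq:early} gives $\lesssim g_k(x)|U_k|\le g(r)$.
\end{proof}

For an integer $r\ge1$, let $k(r)$ be the stage $k$ with $H_k\le r<H_{k+1}$.

\begin{lemma}\label{lem:below}
Let $e$ be an edge of $T_n$ of stage $j\ge k(r)$, with lower end $w$. Then the subtree of $T_n$ rooted at $w$ has $\lesssim g(r)$ vertices at distance less than $r$ from $w$.
\end{lemma}

\begin{proof}
Let $k=k(r)$. The edge $e$ was added to attach a copy $\sigma$ of some $T_l$, with root $w$. By Lemma~\ref{lem:root}, $\sigma$ contributes $\lesssim g(r)$ vertices. The rest of the subtree hangs from $\sigma$ by edges of stages $t>j$. The root of $\tau_t(w)$ lies above $e$. So by Lemma~\ref{lem:exits}\,(\textit i) these edges start at tips of copies of $U_j$, and hence at depth at least $H_j$ in $\sigma$. If $j>k$, then $H_j>r$ and we are done.

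Now let $j=k$. By the case just proved, an edge that leaves $\sigma$ at depth $d$ leads to $\lesssim g(r-d)$ of the vertices to be counted. All these edges are exits of $\tau_{k+1}(w)$. By Lemma~\ref{lem:exits}\,(\textit{ii}), $O(1)$ of them start in each interval of depths of length $q_k\le q_{k+1}$. By Lemma~\ref{lem:heights}\,(\textit v) they contribute $\lesssim\sum_{s\ge0}g(r-sq_k)\lesssim g(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}\,(ii)]
For an integer $r$, let $\Lambda(v,r)$ be the number of vertices at distance less than $r$ from $v$. As $g(r+1)\le\Gamma g(r)$ for $r\ge 1$, it suffices to show $\Lambda(v,r)\lesssim g(r)$. If $r\ge h_n$, then $\Lambda(v,r)\le|T_n|\le g(r)$. So let $1\le r<h_n$, put $k=k(r)$ and $\tau=\tau_k(v)$, and let $d$ be the depth of $v$ in $\tau$.

The copy $\tau$ has at most $g(r)$ vertices. By Lemma~\ref{lem:below}, an exit of $\tau$ starting at depth $d'$ leads to $\lesssim g(r-|d-d'|)$ of the vertices to be counted. By Lemmas~\ref{lem:exits}\,(\textit{ii}) and \ref{lem:heights}\,(\textit v), all exits together contribute $\lesssim g(r)$. Every other vertex is reached through the parent $v'$ of the root of $\tau$. Hence, for a constant $C\ge1$,
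\begin{equation}\label{eq:recursion}
\Lambda(v,r)\le Cg(r)+\Lambda(v',r-d),
\end{equation}
where the last term is absent if $v'$ does not exist. Note that $v'$ is the upper end of an edge of stage at least $k(r)$.

We show by induction on $r$ that $\Lambda(v,r)\le4Cg(r)$ whenever $v$ is the upper end of an edge of stage at least $k(r)$. Such an edge is an exit of $\tau$, so $d\ge q_k$ by Lemma~\ref{lem:exits}\,(\textit i). Then \eqref{eq:recursion} and Lemma~\ref{lem:heights}\,(\textit v) give
$$\Lambda(v,r)\le Cg(r)+4Cg(r-q_k)\le(1+4/\sqrt2)\,Cg(r)\le4Cg(r).$$
For arbitrary $v$, one more use of \eqref{eq:recursion} yields $\Lambda(v,r)\le5Cg(r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Choose $R\in\NN$ such that $g(Rr)/g(R)$ is normalized, and let $T_n$ be the trees for this function. Let $T_n'$ arise from $T_n$ by replacing each edge with a path of length $R$. If $v\in V(T_n')$ and $v^*$ is a nearest vertex of $T_n$, then for $r\ge R$,
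$$|\ball{T_n}{v^*}{r/R-1}|\le|\ball{T_n'}vr|\le R\,|\ball{T_n}{v^*}{r/R+2}|.$$
By log-concavity, $g(r+2R)\lesssim g(r)$ for $r\ge R$. So by Theorem~\ref{thm:finite}, the tree $T_n'$ satisfies \eqref{eq:sharp} for $3R\le r\le2Rh_n$, with constants independent of $n$.

The $T_n'$ have bounded degree. Hence a subsequence has a Benjamini--Schramm limit $(\mathcal T,o)$, which is a unimodular random rooted tree. For $t\in\NN$, the event that \eqref{eq:sharp} holds for all $v$ within distance $t$ of the root and all $r\in[3R,t]$ depends only on the ball of radius $2t$ around the root. It is certain in $T_n'$ for large $n$, and so it has probability one in the limit. Thus $\mathcal T$ satisfies \eqref{eq:sharp} almost surely, and almost any sample can serve as $T$.
\end{proof}

\section{Optimality}\label{sec:optimal}

\subsection{The factor two}

The obstruction to a smaller factor comes from deep dead ends. The inclusion of balls in the next proof is the one used in the warm-up argument of \cite{BSpinched}.

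\begin{lemma}\label{lem:trichotomy}
An infinite tree $T$ of bounded degree satisfies at least one of the following:
\begin{myenumerate}
\item $V^-(2h)\le V^+(h)$ for all $h\in\NN$.
\item $V^-(r)=O(r)$.
\item $\log V^-(r)=\Omega(r)$.
\end{myenumerate}
\end{lemma}

\begin{proof}
Let $K_0:=T$, and let $K_{h+1}$ arise from $K_h$ by deleting all leaves. Each $K_h$ is an infinite tree. By induction on $h$, for $u\in K_h$ all components of $T-u$ that avoid $K_h$ lie in $\ball Tuh$. If $u$ is a leaf of $K_h$ and $h\ge1$, then one of these components contains a vertex $v$ at distance exactly $h$ from $u$. Since $u$ separates $v$ from everything outside these components, we get $\ball Tv{2h}\subseteq\ball Tuh$. So (\textit i) holds if every $K_h$ has a leaf.

Otherwise some $K_h$ has minimum degree at least $2$, and $T$ arises from it by attaching trees of bounded size. If $K_h$ contains arbitrarily long paths of vertices of degree $2$, then balls around their midpoints show (\textit{ii}). If not, then $K_h$ branches at bounded intervals along every path, and (\textit{iii}) holds.
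\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Theorem~\ref{thm:sharp} gives $\kappa(g)\le2$, and it gives $\kappa(g)=1$ if $g$ is doubling.

Let $g$ be exponential. By log-concavity, $\theta:=\lim_{r\to\infty}r^{-1}\log g(r)$ exists and lies in $(0,\infty)$. Given $\kappa>1$, choose integers $d\ge3$ and $L\ge1$ with $\theta':=\log(d-1)/L\in(\theta/\kappa,\theta)$. Replace each edge of the $d$-regular tree by a path of length $L$. All balls of radius $r$ then have size $\asymp e^{\theta'r}$, which lies between $g(r/\kappa)$ and $g(r)$ for large $r$. Hence $\kappa(g)=1$.

Finally, suppose that an infinite tree satisfies \eqref{eq:uniform} with $c_1=1/\kappa>1/2$ and $c_2=1$. It has bounded degree, so Lemma~\ref{lem:trichotomy} applies. In case (\textit i) we get $g(2h/\kappa)\lesssim g(h)$ for large $h\in\NN$. Since $g(r+1)\lesssim g(r)$, the same holds for large real arguments, and iterating shows that $g$ is doubling. In case (\textit{ii}) we get $g(r)=O(r)$. By super-additivity $g(r)\asymp r$, so $g$ is again doubling. In case (\textit{iii}), $g$ is exponential.
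\end{proof}

\subsection{The range of growth functions}

We now show that uniform growth forces log-concavity up to equivalence. The main point is that a standard covering argument yields an affine majorant of $\log V^+$ at every scale.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Theorem~\ref{thm:sharp}, (\textit{iv}) implies (\textit{iii}). Clearly (\textit{iii}) implies (\textit{ii}), which implies (\textit i). So let $G$ be an infinite connected graph of uniform growth $g$. It has bounded degree, and both $V^-$ and $V^+$ are equivalent to $g$.

Every vertex is the start of a geodesic ray. Placing disjoint balls along this ray shows
\begin{equation}\label{eq:ray}
V^-(3mr)\ge mV^-(r)\quad\text{for $r\ge1$ and $m\in\NN$}.
\end{equation}
This allows us to absorb the factors $C_1,C_2$ of \eqref{eq:uniform} into the radius. So there is an integer $K\ge2$ with $V^+(r)\le V^-(Kr)$ for all $r\ge1$.

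Let $r\in\NN$, and let $X$ be a maximal set of vertices with pairwise distances greater than $2r$. The balls of radius $r$ around $X$ are disjoint. So a ball of radius $5r$ contains at most $D:=V^+(6r)/V^-(r)$ points of $X$. Let $b>0$ and $w\in\ball Gvb$. Cut a geodesic from $v$ to $w$ into $\lceil b/r\rceil$ pieces of length at most $r$, and move the end of each piece by at most $2r$ into $X$. This gives $\lceil b/r\rceil$ jumps of length at most $5r$, which start at $v$, land in $X$, and end within distance $2r$ of $w$. Hence
\begin{equation}\label{eq:cover}
V^+(b)\le V^+(2r)\,D^{\lceil b/r\rceil}.
\end{equation}

Put $\varphi:=\log V^+$. Fix $x\in\NN$ and let $\eta:=\varphi(6Kx)-\varphi(x)$. We claim that
\begin{equation}\label{eq:affine}
\varphi(b)\le\varphi(x)+\eta b/x\quad\text{for all $b\ge0$}.
\end{equation}
For $b\le x$ and for $x\le b\le6Kx$ this follows from monotonicity. For $b>6Kx$, apply \eqref{eq:cover} with $r=Kx$. Then $\log D\le\eta$, and
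$$\varphi(b)\le\varphi(2Kx)+\Big(\frac b{Kx}+1\Big)\eta\le\varphi(x)+\Big(\frac b{Kx}+2\Big)\eta\le\varphi(x)+\frac bx\,\eta.$$

Let $\psi$ be the infimum of all affine majorants of $\varphi$ on $[0,\infty)$. It is concave and non-decreasing. By \eqref{eq:affine} we have $\psi(x)\le\varphi(6Kx)$ for $x\in\NN$, and so $\psi(x)\le\varphi(12Kx)$ for all real $x\ge1$. Define
$$\hat g(x):=\inf_{s\ge1}\frac{e^{\psi(sx)}}s.$$
As $\psi\ge\varphi\ge\log V^-$, inequality \eqref{eq:ray} gives
$$\tfrac12V^-(x/3)\le\hat g(x)\le V^+(12Kx)\quad\text{for $x\ge3$}.$$
Thus $\hat g$ is equivalent to $g$. It is an infimum of log-concave functions, hence log-concave. Finally, $\hat g(0)=0$ and $\hat g(x)/x=\inf_{y\ge x}e^{\psi(y)}/y$ is non-decreasing, so $\hat g$ is super-additive.
\end{proof}

\section{Unimodular random trees}\label{sec:unimodular}

It remains to prove Theorem~\ref{thm:det}. For linear $g$ the two-way infinite path is an example, so the theorem follows from the two lemmas below. The first inserts the trees of Theorem~\ref{thm:finite} into a binary canopy tree.

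\begin{lemma}\label{lem:sufficient}
If an admissible function $g$ satisfies \eqref{eq:sum}, then there is a unimodular random rooted tree of uniform growth $g$ that is deterministic up to the root.
\end{lemma}

\begin{proof}
Condition \eqref{eq:sum} is invariant under equivalence of admissible functions, so we may assume that $g$ is normalized. Define $t_n$ by $g(t_n)=2^n$, and put $\ell_n:=t_n-t_{n-1}$ and $\varepsilon:=2^{-c-1}$. By log-concavity, $\ell_n$ is non-decreasing and
\begin{equation}\label{eq:halve}
g(r-\ell_n)\le g(r)/2\quad\text{for $r\le t_n$}.
\end{equation}
Grouping the indices $n$ by the interval $[2^j,2^{j+1})$ that contains $t_n$, we find
\begin{equation}\label{eq:weights}
\sum_n2^{-n}g(\varepsilon t_n)\le\sum_j\frac{2g(2^{j-c})}{g(2^j)}<\infty.
\end{equation}
By \eqref{eq:sum} the ratio $g(t_n/\varepsilon)/g(t_n)$ tends to infinity, and by log-concavity it is at most $2^{t_n/(\varepsilon\ell_n)}$. So $t_n/\ell_n\to\infty$, and we can fix $n_*\ge1$ with $\lceil2\ell_n\rceil\le\varepsilon t_n/2$ for all $n\ge n_*$.

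For $n\ge n_*$, let $P_n$ be a tree from Construction~\ref{constr:trees} with height in $(\varepsilon t_n/2,\varepsilon t_n]$. Let $S_{n_*}:=P_{n_*}$. For $n>n_*$, let $S_n$ consist of $P_n$ and two copies of $S_{n-1}$, whose roots are joined to one vertex of depth $\lceil2\ell_n\rceil$ in $P_n$. Identify $S_{n-1}$ with one of the two copies, and set $T:=\bigcup_nS_n$. Since $|P_n|\le g(\varepsilon t_n)$, we get $|S_n|\asymp2^n$ from \eqref{eq:weights}. The diameter of $S_n$ is at most $At_n$ for a constant $A\ge1$.

\emph{Unimodularity.} A uniform vertex of $S_n$ lies in a copy of $P_j$ with probability $2^{n-j}|P_j|/|S_n|$. By \eqref{eq:weights}, these probabilities converge as $n\to\infty$ to a probability distribution on the indices $j$. The automorphisms of $S_n$ permute the copies of $P_j$ transitively. So the Benjamini--Schramm limit of the $S_n$ is $T$, rooted at a uniform vertex of $P_j$ for a random $j$.

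\emph{Lower bound.} Let $v$ lie in a copy of $P_j$, and let $r$ be large. If $r\le At_j$, then Theorem~\ref{thm:finite}\,(\textit i), applied in $P_j$ with radius $\varepsilon r/A$, gives $|\ball Tvr|\gtrsim g(\varepsilon r/(2A))$. Otherwise let $n\ge j$ be maximal with $At_n\le r$. Then the ball contains a copy of $S_n$, which has $\gtrsim g(r/A)$ vertices.

\emph{Upper bound.} Let $D_n(r)$ be the number of vertices of depth at most $r$ in $S_n$. If $r\ge t_n$, then $D_n(r)\le|S_n|\le Cg(r)$ for a constant $C$. If $r<t_n$, then Theorem~\ref{thm:finite}\,(\textit{ii}) gives, after enlarging $C$,
$$D_n(r)\le Cg(r)+2D_{n-1}(r-2\ell_n),$$
where the last term is absent for $n=n_*$. By \eqref{eq:halve} and induction on $n$, it follows that $D_n(r)\le2Cg(r)$.

Now let $t_N\le r<t_{N+1}$ with $N\ge n_*$, let $v$ lie in a copy of $P_j$, and put $n:=\max\{j,N\}$. Consider the copies of $S_n,S_{n+1},\dots$ that contain $v$. The first contributes $\lesssim g(r)$ vertices to $\ball Tvr$. This follows from its size if $n=N$, and from the bounds for $P_n$ and $D_{n-1}$ if $n=j$. For $i\ge1$, the copy of $S_{n+i}$ adds one copy of $P_{n+i}$ and one of $S_{n+i-1}$. Both are reached through a vertex at distance at least $1+2(i-1)\ell_{N+1}$ from $v$. By \eqref{eq:halve} they contribute $\lesssim g(r-2(i-1)\ell_{N+1})\le4^{1-i}g(r)$. Summing over $i$ gives $|\ball Tvr|\lesssim g(r)$.
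\end{proof}

\begin{lemma}\label{lem:necessary}
Let $T$ be a fixed tree of admissible uniform growth $g$, and suppose that $(T,o)$ is unimodular for some random root $o$. Then $g(r)=O(r)$ or \eqref{eq:sum} holds.
\end{lemma}

\begin{proof}
Each orbit of the automorphism group contains $o$ with positive probability. We claim that for every vertex $u$, each infinite component of $T-u$ meets the orbit of $u$. Indeed, let every vertex send unit mass to its nearest vertex in this orbit, if that vertex is unique. Were the claim false, $u$ would receive infinite mass, contradicting the mass transport principle.

Suppose that $T$ has at least three ends, and choose $u$ such that $T-u$ has at least three infinite components. By the claim there is an $L$ such that each vertex in the orbit of $u$ has other vertices of the orbit within distance $L$ in three different directions. Hence $|\ball Tu{jL}|\ge2^j$ for all $j$. So $g$ is exponential, and then $\log g(r)=(\theta+o(1))r$ for some $\theta>0$, which implies \eqref{eq:sum}.

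Suppose that $T$ has two ends, and choose $u$ on the path between them. By the claim, every vertex of this path is within bounded distance of the orbit of $u$. So the finite trees hanging from the path have bounded size, and $g(r)=O(r)$.

Now let $T$ have one end. Each vertex $v$ has a parent in the direction of the end, and the set $S(v)$ consisting of $v$ and its descendants is finite. Fix a ray $v_0,v_1,\dots$ towards the end. Let $O_n$ be the orbit of $v_n$, and let $A_n:=\bigcup_{u\in O_n}S(u)$. This union is disjoint, because the sets $S(u)$ have equal size and any two of them are nested or disjoint. The sets $A_n$ increase to $V(T)$, so $p_n:=\PP(o\in A_n)$ increases to $1$.

Let $X\subseteq A_n$ be invariant under automorphisms. Sending unit mass from each $u\in O_n$ to each vertex of $X\cap S(u)$ gives $\PP(o\in X)=\PP(o\in O_n)\,|X\cap S(v_n)|$. Comparing with the case $X=A_n$, we obtain
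\begin{equation}\label{eq:transport}
\PP(o\in X)=p_n\,\frac{|X\cap S(v_n)|}{|S(v_n)|}.
\end{equation}
For $m\le n$, the $(n-m)$-th ancestor of a vertex in $O_m$ lies in $O_n$. By disjointness it follows that
\begin{equation}\label{eq:levels}
n-m\le d_T(w,v_n)\le n-m+|S(v_m)|\quad\text{for all $w\in A_m\cap S(v_n)$}.
\end{equation}

Fix $m$ with $p_m\ge1/2$, and let $n$ be large. By \eqref{eq:transport}, at least half of $S(v_n)$ lies in $A_m$. So \eqref{eq:levels} gives $|S(v_n)|\le2V^+(2n)$. On the other hand, the ball $\ball T{v_{2n}}{n-1}$ lies in $S(v_{3n})$, and by \eqref{eq:levels} it avoids $A_n$. Applying \eqref{eq:transport} to $X=A_{3n}\setminus A_n$ yields
$$p_{3n}-p_n\ge\frac{V^-(n-1)}{4V^+(6n)}.$$
Summed over $n=2^j$, the left side is at most $2$. Together with \eqref{eq:uniform} this implies \eqref{eq:sum}.
\end{proof}

\begin{corollary}\label{cor:threshold}
For every $\alpha>0$ there is a unimodular random rooted tree of uniform growth $r^{\alpha\log\log r}$ that is deterministic up to the root. Conversely, if such a tree has admissible uniform growth $g$ and $g$ is not $O(r)$, then $g(r)\ge r^{\alpha\log\log r}$ for some $\alpha>0$ and all large $r$.
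\end{corollary}

\begin{proof}
For large $r$, the function $r^{\alpha\log\log r}$ is log-concave and its quotient by $r$ increases. Extending it linearly to small $r$ therefore gives an admissible function $g$. We have $g(2^n)/g(2^{n+c})\asymp n^{-\alpha c\log2}$, which is summable for large $c$.

Conversely, suppose that the sum in \eqref{eq:sum} has value $\Sigma$, and fix a large $j$. By the inequality of arithmetic and geometric means, $g(2^j)/g(2^{j+cn})\le(\Sigma/n)^n$. So $\log g(2^{j+cn})\ge n\log n-O(n)$, and the claim follows from monotonicity.
\end{proof}

\section{Concluding remarks and open questions}

By Theorem~\ref{thm:all}, every infinite connected graph of uniform growth shares its growth with a tree. Our tree is built from the growth function alone. The question of Kontogeorgiou and Winter whether it can be found inside the graph \cite[Question 5.1]{KW} is therefore not settled here.

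For exponential $g$, Theorem~\ref{thm:kappa} determines the infimum $\kappa(g)=1$, but not whether it is attained. Moreover, the obstruction in Lemma~\ref{lem:trichotomy} is specific to trees. This suggests the following.

\begin{question}
For which admissible $g$ is there a graph with $|\ball Gvr|\asymp g(r)$ for all vertices $v$ and all large $r$? For which exponential $g$ can it be a tree?
\end{question}

The proof of Lemma~\ref{lem:sufficient} gives up the optimal constant in exchange for symmetry.

\begin{question}
If $g$ satisfies \eqref{eq:sum}, can the unimodular tree in Theorem~\ref{thm:sharp} be chosen deterministic up to the root?
\end{question}

\begin{thebibliography}{10}

\bibitem{AFH}
M.~Ab\'ert, M.~Fr\k{a}czyk, and B.~Hayes.
\newblock Growth dichotomy for unimodular random rooted trees.
\newblock arXiv:2312.04611, 2023.

\bibitem{AL}
D.~Aldous and R.~Lyons.
\newblock Processes on unimodular random networks.
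\newblock {\em Electronic Journal of Probability}, 12:1454--1508, 2007.

\bibitem{babai}
L.~Babai.
\newblock The growth rate of vertex-transitive planar graphs.
\newblock In {\em Proceedings of the Eighth Annual ACM-SIAM Symposium on Discrete Algorithms}, pages 564--573, 1997.

\bibitem{BS}
I.~Benjamini and O.~Schramm.
\newblock Recurrence of distributional limits of finite planar graphs.
\newblock {\em Electronic Journal of Probability}, 6, no.~23, 2001.

\bibitem{BSpinched}
I.~Benjamini and O.~Schramm.
\newblock Pinched exponential volume growth implies an infinite dimensional isoperimetric inequality.
\newblock arXiv:math/0303127, 2003.

\bibitem{EL}
F.~Ebrahimnejad and J.~R. Lee.
\newblock On planar graphs of uniform polynomial growth.
\newblock arXiv:2005.03139, 2020.

\bibitem{grigorchuk}
R.~I. Grigorchuk.
\newblock Degrees of growth of finitely generated groups and the theory of invariant means.
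\newblock {\em Izvestiya Akademii Nauk SSSR. Seriya Matematicheskaya}, 48(5):939--985, 1984.

\bibitem{KW}
G.~Kontogeorgiou and M.~Winter.
\newblock (Random) trees of intermediate volume growth.
\newblock arXiv:2212.01883, 2022. Extended abstract in {\em EUROCOMB'23}, pages 659--668.

\bibitem{timar}
\'A.~Tim\'ar.
\newblock A stationary random graph of no growth rate.
\newblock {\em Annales de l'IHP Probabilit\'es et Statistiques}, 50:1161--1164, 2014.

\bibitem{trofimov}
V.~I. Trofimov.
\newblock Graphs with polynomial growth.
\newblock {\em Mathematics of the USSR-Sbornik}, 51(2):405--417, 1985.

\end{thebibliography}

\end{document}
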